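\documentclass[11pt,oneside]{amsart}
\usepackage{geometry,amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\al}{\alpha}
\DeclareMathOperator{\mult}{mult}

\begin{document}
\title[Connected Fair Detachments: A Short Proof]{Connected Fair Detachments of Hypergraphs:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cH$ be an edge-colored hypergraph. Bahmanian proved that a vertex of $\cH$ can be split into $n$ vertices which share its degree and its edge multiplicities evenly, both overall and in every color, in such a way that no color class gains a component unless a counting obstruction forces it to. We give a short, self-contained proof of the full theorem. A single exchange between two of the new vertices improves both their degrees and the connectivity of the color classes. This exchange exists because the union of two matchings is bipartite.
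\end{abstract}
\maketitle

\section{Introduction and Statement of Main Result}

Hypergraphs in this note are finite, their edges are nonempty multisets of vertices, and parallel edges are permitted. We write $\{\al^t\}\cup X$ for the edge made up of $t$ copies of a vertex $\al$ and a multiset $X$ of other vertices. To form an {\it $(\al,n)$-detachment} of a hypergraph, remove $\al$, add a set $A=\{\al_1,\dots,\al_n\}$ of new vertices, and replace each occurrence of $\al$ in an edge by some member of $A$. If the edges are colored, they keep their colors.

Nash-Williams \cite{NW85} determined when a graph has a connected detachment, and Hilton \cite{Hilton} used detachments of edge-colored graphs to construct Hamiltonian decompositions. Detachments giving connected factorizations of complete graphs were studied in \cite{HJRW,Johnson}. For hypergraphs, Bahmanian obtained fair detachments in \cite{BahBJ} and a connected version of Baranyai's theorem \cite{Baranyai} in \cite{BahCB}. He then proved the following general result; see \cite{BahI,BahII} for its applications to decompositions and embeddings.

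We write $[k]=\{1,\dots,k\}$, and $x\approx y$ for $\lfloor y\rfloor\le x\le\lceil y\rceil$. The spanning sub-hypergraph of $\cG$ formed by the edges of color $j$ is $\cG(j)$. The symbols $\deg$, $\mult$, $c$ and $\omega_\al$ stand for degree, edge multiplicity, number of components and number of $\al$-wings; they are defined in Sections \ref{sec:notation} and \ref{sec:wings}.

\begin{theorem}[Bahmanian {\cite[Theorem 1.1]{BahI}}]\label{thm:main}
Let $k,n\ge1$, let $\cH$ be a hypergraph with edges colored from $[k]$, and let $\al$ be a vertex that occurs at most $n$ times in each edge. Then $\cH$ has an $(\al,n)$-detachment $\cF$ in which no edge repeats a vertex of $A$, and such that for all $u\in A$, $j\in[k]$, $U\subseteq A$ and all multisets $X$ of vertices from $V(\cH)\setminus\{\al\}$,
\begin{enumerate}[itemsep=3pt]
\item[\textup{(F1)}] $\deg_\cF(u)\approx\deg_\cH(\al)/n$;
\item[\textup{(F2)}] $\deg_{\cF(j)}(u)\approx\deg_{\cH(j)}(\al)/n$;
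\item[\textup{(F3)}] $\mult_\cF(U,X)\approx\mult_\cH(\al^{|U|},X)\big/\binom n{|U|}$;
\item[\textup{(F4)}] $\mult_{\cF(j)}(U,X)\approx\mult_{\cH(j)}(\al^{|U|},X)\big/\binom n{|U|}$;
\item[\textup{(C1)}] $c(\cF(j))=c(\cH(j))$ if and only if $\deg_{\cH(j)}(\al)-\omega_\al(\cH(j))\ge n-1$.
\end{enumerate}
\end{theorem}

The only earlier proof that we know is Bahmanian's (we refer to the arXiv version of \cite{BahI}). It splits off the new vertices one by one, each time applying Nash-Williams' rounding lemma for two laminar families \cite[Lemma 2]{NW87}. Seven conditions are carried through the induction, and one must follow how the wings merge and estimate how much of $\deg(\al)-\omega_\al$ survives each step.

We create all $n$ vertices at once. Conditions (F3) and (F4) are met by dealing out the edges cyclically. One exchange between two new vertices then preserves these conditions and reduces any failure of the other three. No rounding, flow or matroid theorem is needed, there are no partial detachments to control, and wings enter only through the number of edges in a forest.

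Several ingredients have precedents. Balancing two classes at a time is familiar from de Werra's work on edge-colorings \cite{deWerra}. The closest precedent for the fairness part is Bryant's elementary proof \cite{Bryant} of a generalization of Baranyai's theorem, which rebalances the colors at two vertices at a time; his theorem does not involve connectivity. Halving a set by two-coloring a union of two matchings is folklore. Edge exchanges were used to improve the connectivity of factors of complete graphs in \cite{HJRW,Johnson}. The observation that dividing a wing between two vertices keeps them connected is in \cite[Section 3]{BahI}, and the count in Lemma \ref{lem:wings}(i) appears for one-vertex hypergraphs in \cite[Section 3]{BahII}. What we add is that prescribing one pair of edges per color in one of the matchings makes the balancing step take care of connectivity as well, in all colors simultaneously.

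Section \ref{sec:notation} fixes the notation. Section \ref{sec:wings} interprets the inequality in (C1), Section \ref{sec:pairings} constructs the exchange, and Section \ref{sec:proof} proves Theorem \ref{thm:main}.

\section{More Precise Notation}\label{sec:notation}

Parallel edges of a hypergraph $\cG$ are regarded as distinct objects. The {\it degree} $\deg_\cG(v)$ counts all occurrences of $v$ in edges, and $\mult_\cG(U,X)$ counts the edges equal to the multiset $U\cup X$. In the latter notation we shorten $\{\al^t\}$ to $\al^t$ and $\{u\}$ to $u$. If $\cG$ is colored from $[k]$, we put $\cG(0):=\cG$, so that a statement about $\cG(j)$ for $0\le j\le k$ covers the whole hypergraph as well as its color classes.

The {\it incidence graph} $B(\cG)$ is the bipartite multigraph whose nodes are the vertices and the edges of $\cG$, with $v$ joined to $e$ once for each occurrence of $v$ in $e$. By {\it paths}, {\it cycles} and {\it components} of $\cG$ we mean those of $B(\cG)$; a cycle in a multigraph may have length two. The number of components, isolated vertices included, is $c(\cG)$.

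\section{Wings}\label{sec:wings}

As in \cite{BahI}, an {\it $\al$-wing} of $\cG$ is a sub-hypergraph $W$, containing $\al$ and at least one edge, such that
\begin{enumerate}[label=(\alph*)]
\item $W$ contains every edge of $\cG$ that meets $V(W)\setminus\{\al\}$;
\item $W$ is connected;
\item $W$ is not the union of two edge-disjoint sub-hypergraphs, each with an edge, whose only common vertex is $\al$.
\end{enumerate}
Condition (a) says that $B(W)-\al$ is a union of components of $B(\cG)-\al$. Given this, (b) says that each of them contains a neighbor of $\al$, and then (c) says that there is just one. So the number $\omega_\al(\cG)$ of $\al$-wings is the number of components of $B(\cG)-\al$ that contain a neighbor of $\al$.

\begin{lemma}\label{lem:wings}
Let $\cG'$ be an $(\al,n)$-detachment of $\cG$, and put $d=\deg_\cG(\al)$ and $\omega=\omega_\al(\cG)$.
\begin{enumerate}[label=\textup{(\roman*)}]
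\item If $c(\cG')=c(\cG)$, then $d-\omega\ge n-1$.
\item If $c(\cG')\ne c(\cG)$ and $d-\omega\ge n-1$, then there are $u,v\in A$ such that $u$ lies on a cycle of $\cG'$ and $v$ lies in another component.
\end{enumerate}
\end{lemma}

\begin{proof}
The graph $B(\cG')-A=B(\cG)-\al$ has $\omega$ components that contain a neighbor of $\al$, and $c(\cG)-1$ others. In $B(\cG')$, contract each of the former to a node and delete the latter. This leaves a bipartite multigraph $\Gamma$ with $n+\omega$ nodes and $d$ edges. One side of $\Gamma$ is $A$, every component of $\Gamma$ meets $A$, and
\begin{equation}\label{eq:count}
c(\cG')=c(\cG)-1+c(\Gamma).
\end{equation}
In (i), $\Gamma$ is connected, so $d\ge n+\omega-1$. In (ii), $\Gamma$ is disconnected and has at least $n+\omega-1$ edges, so it has a cycle. Take $u\in A$ on this cycle and $v\in A$ in another component. Since the contracted parts are connected, the cycle extends to a cycle of $B(\cG')$ through $u$.
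\end{proof}

\section{Pairings of Edges}\label{sec:pairings}

A {\it pairing} of a set $S$ of colored edges is a family of disjoint pairs formed in two stages. First pair edges of equal color, in any way, until at most one edge of each color is left. Then pair the leftover edges until at most one is left. Since at most one edge has no partner, and at most one edge of each color has no partner of its own color, we have the following.
\begin{enumerate}
\item[$(*)$] If a partition of $S$ into two parts separates every pair of a pairing, then the sizes of the parts differ by at most one, both in total and in each color.
\end{enumerate}

\begin{lemma}\label{lem:exchange}
Let $\cG$ be a hypergraph with edges colored from $[k]$, and let $u,v$ be distinct vertices, neither of which is repeated in any edge. Let $D$ be the set of edges containing exactly one of $u,v$. By exchanging $u$ and $v$ in some edges of $D$, one can obtain a hypergraph $\cG'$ such that
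\begin{enumerate}[label=\textup{(\roman*)},itemsep=2pt]
\item $|\deg_{\cG'(j)}(u)-\deg_{\cG'(j)}(v)|\le1$ for $0\le j\le k$;
\item $|\mult_{\cG'(j)}(u,Y)-\mult_{\cG'(j)}(v,Y)|\le1$ for $0\le j\le k$ and every multiset $Y$ of vertices other than $u,v$;
\item $c(\cG'(j))\le c(\cG(j))$ for $j\in[k]$, with strict inequality if $u$ lies on a cycle of $\cG(j)$ and $v$ lies in another component of $\cG(j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call two distinct edges of $D$ {\it linked} if they have the same color $j$ and are joined by a path in $B(\cG(j))-\{u,v\}$. Choose one linked pair in every color that has one, and extend these pairs to a pairing $P$ of $D$. Next, for each $Y$ as in (ii), take a pairing of the set of all edges equal to $\{u\}\cup Y$ or $\{v\}\cup Y$. These sets partition $D$, so the union $Q$ of their pairings is a matching on $D$.

The graph with vertex set $D$ and edge set $P\cup Q$ is bipartite, because each of its cycles alternates between $P$ and $Q$. Fix a bipartition of $D$, and form $\cG'$ by letting the members of one part contain $u$ and the members of the other contain $v$. Applying $(*)$ to $P$ gives (i), as an edge outside $D$ contributes equally to the two degrees. Applying $(*)$ to the pairings that make up $Q$ gives (ii).

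For (iii), fix $j\in[k]$. Identifying $u$ with $v$ turns $\cG(j)$ and $\cG'(j)$ into the same hypergraph. This identification preserves the number of components if there is a $u$--$v$ path, and lowers it by one otherwise. Hence it suffices to prove that
\begin{quote}
if $\cG(j)$ has a $u$--$v$ path, or a cycle through $u$ that avoids $v$, then $\cG'(j)$ has a $u$--$v$ path.
\end{quote}
This is clear if an edge of color $j$ contains both $u$ and $v$, since that edge is unchanged. Suppose there is no such edge. Removing $u$ and $v$ from the given path or cycle leaves a path whose ends belong to $D$. The ends are distinct, because no edge of color $j$ contains both $u$ and $v$ or contains $u$ twice. Thus color $j$ has a linked pair, and so $P$ contains a linked pair of color $j$. Its members are still joined by a path in $B(\cG'(j))-\{u,v\}=B(\cG(j))-\{u,v\}$. In $\cG'$ one of them contains $u$ and the other contains $v$, which gives the required path.
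\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Call an $(\al,n)$-detachment of $\cH$ {\it admissible} if no edge repeats a vertex of $A$ and (F3) and (F4) hold.

Admissible detachments exist. For each $0\le t\le n$ and each $X$, list the copies of $\{\al^t\}\cup X$ in $\cH$ so that those of each color are consecutive. Let $U_0,\dots,U_{N-1}$ be the $t$-subsets of $A$, where $N=\binom nt$, and replace the $s$th copy by $U_{s\bmod N}\cup X$. Among any $m$ consecutive integers, each residue modulo $N$ occurs $\lfloor m/N\rfloor$ or $\lceil m/N\rceil$ times. This gives (F3) and (F4).

Choose an admissible detachment $\cF$ that minimizes
\begin{equation}\label{eq:potential}
\sum_{j=0}^k\ \sum_{w\in A}\deg_{\cF(j)}(w)^2+\sum_{j=1}^k c(\cF(j)).
\end{equation}
Let $u,v$ be any two distinct vertices of $A$, and let $\cF'$ be the detachment obtained by applying Lemma \ref{lem:exchange} to $\cF,u,v$.

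We claim that $\cF'$ is admissible. The exchange creates no repeated vertex, and it can affect only the multiplicities $\mult_{\cF(j)}(u,Y)$ and $\mult_{\cF(j)}(v,Y)$, where $0\le j\le k$ and $u,v\notin Y$. Conditions (F3) and (F4) place these two integers between the same integer bounds. The exchange keeps their sum and, by Lemma \ref{lem:exchange}(ii), makes them as equal as possible. So they remain between those bounds, proving the claim.

Now compare \eqref{eq:potential} for $\cF$ and $\cF'$. For each $j$, the exchange keeps the sum of the degrees of $u$ and $v$, and it changes no other degree. Among integers $x,y$ with a given sum, $x^2+y^2$ is least exactly when $|x-y|\le1$. Hence, by Lemma \ref{lem:exchange}(i) and (iii), none of the $k+1$ sums of squares and none of the $k$ component counts in \eqref{eq:potential} increases. By the choice of $\cF$, none of them decreases. Consequently, for all distinct $u,v\in A$,
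\begin{enumerate}[label=(\alph*),itemsep=2pt]
\item $|\deg_{\cF(j)}(u)-\deg_{\cF(j)}(v)|\le1$ for $0\le j\le k$;
\item for $j\in[k]$, if $u$ lies on a cycle of $\cF(j)$, then $v$ lies in the same component of $\cF(j)$.
\end{enumerate}

The degrees in $\cF(j)$ of the $n$ vertices of $A$ add up to $\deg_{\cH(j)}(\al)$, so (a) gives (F1) and (F2). Finally, for $j\in[k]$, apply Lemma \ref{lem:wings} to the detachment $\cF(j)$ of $\cH(j)$. Part (i) is the ``only if'' half of (C1), and part (ii) together with (b) gives the ``if'' half. \qed

\begin{remark}
The proof also covers the colors for which the inequality in (C1) fails. The graph $\Gamma$ in Lemma \ref{lem:wings} always has at least $\max\{1,n+\omega-d\}$ components, with equality if it is connected or a forest. By (b), one of these two cases occurs for each $\cF(j)$. So \eqref{eq:count} gives
\[
c(\cF(j))=c(\cH(j))+\max\bigl\{0,\ n-1-\deg_{\cH(j)}(\al)+\omega_\al(\cH(j))\bigr\}\qquad\text{for all } j\in[k],
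\]
and no $(\al,n)$-detachment of $\cH(j)$, fair or not, has fewer components.
\end{remark}

\end{document}
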